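# Transition temperature of a dilute Bose gas in a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak repulsion raises the transition temperature of an infinite uniform Bose gas above the ideal value $T_0$ by $c\,an^{1/3}T_0$, with $c=1.32\pm0.02$. We extend this result to a large container with hard walls, through first order in the surface-to-volume ratio and next-to-leading order in the scattering length $a$. For $N_p$ particles in a cube, the leading new term is $1.0544\,N_p^{-1/3}\ln(x_0/an^{1/3})\,T_0$. Unlike its ideal-gas counterpart, it does not depend on how the rounded transition is located. The constant $x_0$ is non-perturbative, but it drops out of the leading correction to the slope $c$. We estimate $x_0$ at large $N$ from an exact solution of the Hartree–Fock equations at a wall.

---

A uniform gas in the laboratory is one that has been put in a box, and the walls of the box move its condensation temperature. Without walls, the effect of weak repulsion on that temperature is well understood. In terms of $x=an^{1/3}$, with $n$ the density,

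$$
\frac{T_\infty}{T_0}=1+c\,x+(19.7518\ln x+75.7)\,x^2+\cdots . \tag{1}
$$

Baym *et al.* [1] derived the linear form. Arnold and Moore [2] found $c=1.32\pm0.02$ by lattice simulation, in agreement with Ref. [3], and Arnold, Moore and Tomášik [4] supplied the second-order term. Box traps now exist [5], but their walls shift $T_c$ by as much as the linear term of (1). The wall shift is known for the ideal gas [6]. That formula cannot simply be added to (1), because it contains an infrared logarithm that interactions cut off.

Take a container of fixed shape, linear size $L$, volume $V$ and area $A$, and set $n=N_p/V$. Let $\lambda$ be the thermal wavelength and $u=96\pi^2a/\lambda^2$. For $x\ll1$ and $uL\gg1$ we shall show that

$$
\frac{T_c-T_\infty}{T_0}=\frac{A}{3\,\zeta(\frac32)^{2/3}\,Vn^{1/3}}
\Big[(1+d_1x)\ln\frac{x_0}{x}+d_0\,x+O(x^2)+O\big((uL)^{1-1/\nu}\big)\Big], \tag{2}
$$

where

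$$
d_1=\frac{5c}{2}-\frac{4\zeta(\frac12)}{\zeta(\frac32)^{1/3}}=7.54(5),\qquad
d_0=-\frac c2+\frac{12\zeta(\frac12)+2K}{\zeta(\frac32)^{1/3}}=-10.96(1). \tag{3}
$$

Here $K=1.6683$ is given by (13), and $\nu\simeq0.672$ is the O(2) correlation-length exponent [7]. Error terms are quoted up to logarithms.

Equation (2) takes $c$ as input and does not reduce its error bar. It contains one new non-perturbative number, $x_0$, for which we have only the large-$N$ estimate $x_0\simeq0.67$. Nothing else in (2) relies on large $N$. The derivation assumes what Refs. [2,4] assume: dimensional reduction and renormalization-group scaling.

We begin with the effective theory. In units $\hbar=k_B=2m=1$ we have $\lambda^2=4\pi\beta$, and the imaginary-time action is

$$
S=\int_0^\beta d\tau\int d^3x\,\Big[\psi^*(\partial_\tau-\nabla^2-\mu)\psi+4\pi a\,(\psi^*\psi)^2\Big], \tag{4}
$$

with $\psi=0$ on the walls. At distances much larger than $\lambda$ only the static mode $\psi_0=\sqrt{T/2}\,(\phi_1+i\phi_2)$ survives. Its action is

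$$
S_3=\int d^3x\Big[\frac12|\nabla\phi|^2+\frac r2\phi^2+\frac{u_3}{4!}(\phi^2)^2\Big], \tag{5}
$$

again with Dirichlet conditions, plus field-independent volume and surface terms. Let $y=a/\lambda$. From Ref. [4], Eqs. (3.14) and (3.24), we take

$$
u_3=u\,\big[1-12\zeta(\tfrac12)y+O(y^2)\big],\qquad
Z\equiv-\frac{\partial r}{\partial\mu}=1-4\zeta(\tfrac12)y+O(y^2). \tag{6}
$$

There is no field renormalization at this order.

The non-static modes also generate interactions localized at the wall. Since $\phi$ vanishes there, the leading one is $(\partial_z\phi)^2$, with $z$ the distance from the wall. Its coefficient is $O(u\lambda^2)=O(a)$, and it displaces the wall seen by $\phi$ by that amount. The static mode contributes $O(uT)$ to the critical density, so the displacement changes the particle number per unit area by $O(auT)=O(y^2/\lambda^2)$. This is beyond the order kept in (2).

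It is easiest to find the critical particle number at fixed $T$ and invert afterwards. On a lattice, a Dirichlet wall is made by deleting ferromagnetic bonds. By Ginibre's inequality [8] this can only reduce $\langle\phi(\mathbf x)\cdot\phi(\mathbf x')\rangle$. The wall therefore does not enhance order, and the relevant surface universality class is the ordinary one. Near the bulk critical point the grand potential has the standard form [9]

$$
\Omega=V\omega_b(\mu)+A\,\omega_s(\mu)+O(L)+T\,Y\big((\mu-\mu_c)L^{1/\nu}\big),
$$

with $\omega_b$, $\omega_s$ and $Y$ smooth.

Any criterion for the transition based on critical fluctuations, such as a Binder cumulant, selects $\mu-\mu_c=O(L^{-1/\nu})$. Differentiating $\Omega$ in that window gives

$$
N_p=V n_c(T)-A\,\sigma_c(T)+O(L^{3-1/\nu})+O(L^{1/\nu}). \tag{7}
$$

Here $n_c$ is the bulk critical density. The coefficient $\sigma_c$ is the critical value of the deficit at a single flat wall,

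$$
\sigma=\int_0^\infty dz\,[\,n(\infty)-n(z)\,].
$$

The exponents in the error terms are $1.51$ and $1.49$. Both are below 2, so the area term is the same for every such criterion. It is also the same at fixed $N_p$, since number fluctuations are $O(L^{3/2})$. In the ideal gas, by contrast, the transition window itself spans $O(L^2)$ particles.

The critical theory (5) has the single length $1/u$ and the density scale $uT$. The errors in (7) are thus a fraction $O\big(x\,(uL)^{-1/\nu}\big)$ of $N_p$, which accounts for the last term of (2).

The static mode contributes $ZT\int dz\,D(z)$ to $\sigma$, where

$$
D(z)=\tfrac12\big[\langle\phi^2(\infty)\rangle-\langle\phi^2(z)\rangle\big].
$$

For a free field with inverse correlation length $\kappa$, the method of images gives $D=e^{-2\kappa z}/(8\pi z)$, so the integral diverges logarithmically at the wall. Interactions add no further divergence. Each power of $u_3$ lowers the overall degree of divergence by one, and bulk subdivergences are absorbed in $r$. The surface part of the tadpole, proportional to $u_3/z$, always multiplies two propagators that vanish at $z=0$.

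We may therefore define a scale $\kappa_s(r,u_3)$ by

$$
\int_\epsilon^\infty dz\,D(z)=-\frac{\ln(2\kappa_s\epsilon)+\gamma_E}{8\pi}+o(1),\qquad\epsilon\to0, \tag{8}
$$

normalized so that $\kappa_s=\kappa$ for a free field.

At the critical point and for $uz\gg1$, $D$ decays with the scaling dimension of $\phi^2$ [9]. That is, $D\propto z^{-(3-1/\nu)}=z^{-1.51}$. This tail is integrable, whereas the free $1/z$ tail is not. So $\kappa_s$ stays non-zero at the transition, and on dimensional grounds

$$
\kappa_s(r_c,u_3)=b\,u_3, \tag{9}
$$

with $b$ a pure number belonging to O(2) theory.

A rough version of (2) can be read off already. The deficit $T/(8\pi z)$ extends from $z\sim\lambda$ to $z\sim1/u$, which gives $\sigma_c\simeq\ln(1/y)/(2\lambda^2)$. The interior is then denser than $N_p/V$ by $A\sigma_c/V$, and $T_0\propto n^{2/3}$ yields the leading logarithm of (2).

To go further we need the field-independent surface term, which cancels the dependence on $\epsilon$ in (8). It comes from distances of order $\lambda$ and so has a power series in $y$ and $\beta r$. Hence

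$$
2\lambda^2\sigma=-Z\ln\big(\kappa_s\sqrt\beta\big)+C_0+C_1y+O(y^2,\beta r). \tag{10}
$$

The constants $C_0$ and $C_1$ may be fixed above the transition, in the range $u\ll\kappa\ll1/\lambda$. There both (10) and perturbation theory apply.

An ideal gas of fugacity $e^{-t}$ has density $n_0-\delta(z)$, where

$$
\delta(z)=\frac1{\lambda^3}\sum_{j\ge1}\frac{e^{-jt}}{j^{3/2}}\,e^{-z^2/(j\beta)} .
$$

With $\ell(t)=-\ln(1-e^{-t})$, Gaussian integration gives

$$
\int_0^\infty\delta\,dz=\frac{\ell(t)}{4\lambda^2},\qquad
\int_0^\infty\delta^2\,dz=\frac1{4\lambda^5}\sum_{j,k\ge1}\frac{e^{-(j+k)t}}{jk\sqrt{j+k}} .
$$

The first-order correction to $\Omega$ is $\frac g2\int d^3x\,(n_0-\delta)^2$, with $g=16\pi a$. Its cross term is absorbed by setting $t=\beta(gn_0-\mu)=\beta\kappa^2$. The surface grand potential is then the ideal one at this $t$, plus $\frac g2\int\delta^2dz$.

We differentiate with respect to $\mu$, using

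$$
\frac{\partial t}{\partial\mu}=-\beta\big[1-4y\,{\rm Li}_{1/2}(e^{-t})\big],\qquad
\sum_{j+k=l}\frac1{jk}=\frac{2H_{l-1}}{l},
$$

where $H_l$ is the harmonic number and $H_0=0$. To first order in $y$,

$$
2\lambda^2\sigma=\frac{\ell(t)}2+2y\Big[\sum_{l\ge1}\frac{H_{l-1}}{\sqrt l}\,e^{-lt}-{\rm Li}_{1/2}(e^{-t})\,\ell(t)\Big]. \tag{11}
$$

For small $t$, write $H_{l-1}=\ln l+\gamma_E+h_l$ with $h_l=O(1/l)$. Then use

$$
\sum_l l^{-w}e^{-lt}=\Gamma(1-w)\,t^{w-1}+\zeta(w)+O(t)
$$

and its $w$-derivative at $w=\frac12$. The outcome is

$$
2\lambda^2\sigma=-\big[1-4\zeta(\tfrac12)y\big]\ln\sqrt t-4\ln2\,\sqrt{\frac\pi t}\;y+2Ky+O(t,\,y\sqrt t), \tag{12}
$$

with

$$
K=\gamma_E\,\zeta(\tfrac12)-\zeta'(\tfrac12)+\sum_{l\ge1}\frac{h_l}{\sqrt l}
=-0.8429+3.9226-1.4114=1.6683. \tag{13}
$$

Equation (12) checks the structure (10) in two ways. The coefficient of the logarithm is the $Z$ of (6), which was obtained from a bulk calculation. Also, the terms $y\,t^{-1/2}\ln t$ have cancelled between the two parts of (11), as they must if (8) has no divergence at order $u$.

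By dimensional analysis the first correction to $\ln(\kappa_s/\kappa)$ is a multiple of $u/\kappa$. It is therefore the $y/\sqrt t$ term of (12). What remains gives $C_0=0$ and $C_1=2K$.

We now return to the transition, where $\beta r=O(y^2)$. Combining (6), (9) and (10), and using $u\sqrt\beta=48\pi^{3/2}y$,

$$
2\lambda^2\sigma_c=\big[1-4\zeta(\tfrac12)y\big]\ln\frac1{48\pi^{3/2}b\,y}+\big[12\zeta(\tfrac12)+2K\big]y+O(y^2). \tag{14}
$$

Equation (7) gives $T_c-T_\infty=(A/V)\,\sigma_c/n_c'(T_\infty)$. By (1),

$$
n_c=\frac{\zeta(\frac32)}{\lambda^3}\Big[1-\tfrac32c\,\zeta(\tfrac32)^{1/3}y+\cdots\Big].
$$

At $T_\infty$ we therefore have, to relative order $x$,

$$
\frac1{n_c'}=\frac{2T_0}{3n}\Big(1+\frac{3cx}2\Big),\qquad
\frac1{\lambda^2}=\frac{n^{2/3}(1+cx)}{\zeta(\frac32)^{2/3}},\qquad
y=\frac{x\,(1+cx/2)}{\zeta(\frac32)^{1/3}} .
$$

Inserting these into (14) yields (2) and (3), with

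$$
x_0=\frac{\zeta(\frac32)^{1/3}}{48\pi^{3/2}\,b}. \tag{15}
$$

Like $c$, the number $b$ can be estimated by giving $\phi$ a large number $N$ of components [10]. Each component then moves in a self-consistent potential

$$
U(z)=g\,[\,n(z)-n(\infty)\,],
$$

where $n(z)$ is the density of one complex component and $gT=Nu/6$. With $g=16\pi a$, these are the Hartree–Fock equations of the actual gas.

Bray and Moore [11] solved the classical version of this problem at criticality, in the scaling limit $g\to\infty$. Rutkevich and Diehl [12] found its Jost function away from criticality in the same limit. We borrow their idea of working with scattering data. However, $b$ is set by the crossover at $z\sim1/u$, so we need a solution at finite $g$.

For any $g>0$ and $\kappa>0$, and with all Matsubara frequencies kept, we claim that

$$
\sigma=\frac1{\pi g}\int_0^\infty dq\,\ln\big[1+g\chi(q)\big]. \tag{16}
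$$

Here $\chi$ is the static density response of the uniform ideal gas,

$$
\chi(q)=\sum_P\frac1{p\,(q^2+4p^2)}
=\frac\beta{\lambda^3}\sum_{j\ge1}\frac{e^{-jt}}{\sqrt j}\int_0^1dv\,e^{-j\beta q^2v(1-v)} . \tag{17}
$$

We have written $p^2=p_\parallel^2+\kappa^2-i\omega$ with ${\rm Re}\,p>0$. The symbol $\sum_P$ stands for $\int\frac{d^2p_\parallel}{(2\pi)^2}\,T\sum_\omega$, with the frequency sum done first.

To derive (16), consider the equilibrium potential $U$, which for $\kappa>0$ decays exponentially into the bulk. Let $R(z)$ be the diagonal of the Dirichlet Green function $(-\partial_z^2+U+p^2)^{-1}$. Self-consistency reads

$$
U=g\sum_P\Big(R-\frac1{2p}\Big). \tag{18}
$$

Let $\varphi$ solve $-\varphi''+U\varphi=k^2\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. At large $z$ it oscillates with amplitude $|F(k)|/k$, where $F$ is the Jost function. Put $f=\varphi^2$. Since $(\varphi'^2+k^2\varphi^2)'=Uf'$,

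$$
\int_0^\infty Uf'\,dz=|F|^2-1. \tag{19}
$$

Both $f$ and $R$ are products of two solutions of a Schrödinger equation, so

$$
f'''=4(U-k^2)f'+2U'f,\qquad R'''=4(U+p^2)R'+2U'R .
$$

It follows by direct differentiation that

$$
\big[Rf''+R''f-R'f'-4(U+p^2)Rf\big]'=-4(k^2+p^2)\,Rf' .
$$

The bracket vanishes at the wall, where $R=f=f'=0$. Far from the wall, $R\to1/(2p)$ and $f''+4k^2f\to2|F|^2$. Integration therefore gives

$$
\int_0^\infty\Big(R-\frac1{2p}\Big)f'\,dz=-\frac{|F|^2}{4p\,(k^2+p^2)} . \tag{20}
$$

Multiply (18) by $f'$ and integrate. By (19), (20) and (17), $|F|^2-1=-g\chi(2k)|F|^2$, or

$$
|F(k)|^{-2}=1+g\chi(2k). \tag{21}
$$

The same identities exclude bound states. A bound state would need $-\kappa^2<k^2<0$ for its occupation to be finite, so $k^2+p^2\ne0$. Its wave function decays, so (19) and (20) would hold with $|F|^2$ replaced by zero. Equation (18) would then give $-1=0$.

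Thus $F$ has no zeros in the upper half plane, and by (21) it has none on the real axis. It is analytic in that half plane and tends to 1 at infinity [13]. Poisson's formula gives

$$
\ln F(i\eta)=\frac{2\eta}\pi\int_0^\infty\frac{\ln|F(k)|}{k^2+\eta^2}\,dk .
$$

For $\eta\to\infty$ the Born approximation gives $\ln F(i\eta)\simeq(2\eta)^{-1}\int U\,dz$. Comparing the two, $\int U\,dz=\frac4\pi\int_0^\infty\ln|F|\,dk$. Since $\int U\,dz=-g\sigma$, Eq. (21) now implies (16).

As a check, the $g\to0$ limit of (16) is $\ell(t)/(4\lambda^2)$. For $q,\kappa\ll1/\lambda$ one has $\chi\simeq T\arctan(q/2\kappa)/(4\pi q)$. With this form the next term, $-\frac g{2\pi}\int\chi^2dq$, reproduces the $y/\sqrt t$ term of (12).

To extract $b$, let $\kappa\to0$ in (16), so that $g\chi\simeq q_0/q$ at small $q$, with $q_0=gT/8$. Subtract the deficit of an ideal gas whose inverse correlation length is $\kappa_s$. At weak coupling the difference is

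$$
\frac T{8\pi}\int_0^\infty dq\,\Big[\frac1{q_0}\ln\Big(1+\frac{q_0}q\Big)-\frac2{\pi q}\arctan\frac q{2\kappa_s}\Big]
=\frac T{8\pi}\ln\frac{2e\,\kappa_s}{q_0}.
$$

By the definition (8) this must vanish. Hence $\kappa_s=gT/(16e)$, and

$$
b\simeq\frac N{96\,e},\qquad x_0\simeq\frac{e\,\zeta(\frac32)^{1/3}}{\pi^{3/2}}=0.67\quad\text{for }N=2. \tag{22}
$$

Setting $N=2$ is uncontrolled, and the same step overestimates $c$ by 77% [2,10]. Here, though, the error sits inside a logarithm. The Hartree–Fock choice $N\to N+2$ halves $x_0$, which lowers the last column of Table I by about a fifth.

| $N_p$ | $x$ | $uL$ | bulk, first order | bulk, second order | walls |
|---|---|---|---|---|---|
| $10^6$ | 0.02 | 1000 | 2.64 | −0.06 | 4.0 |
| $10^7$ | 0.01 | 1080 | 1.32 | −0.15 | 2.2 |
| $10^8$ | 0.02 | 4640 | 2.64 | −0.06 | 0.9 |

TABLE I. Contributions to $(T_c-T_0)/T_0$ for a cube, in percent, from (1), (2) and (22). The error terms of (2) are omitted.

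One consequence of (2) does not involve $x_0$ at all. A natural way to measure $c$ is to vary $a$ at fixed $N_p$ in a fixed box. For a cube of side $L$, at leading order in $x$, the slope so obtained is

$$
\frac{\partial(T_c/T_0)}{\partial x}=c-\frac{192\pi^2}{\zeta(\frac32)^{4/3}\,uL}+O\big((uL)^{-1/\nu}\big)\simeq1.32-\frac{527}{uL}. \tag{23}
$$

The correction exceeds the uncertainty of $c$ until $uL\simeq2.6\times10^4$. At $x=0.01$ that means more than $10^{11}$ atoms.

Equation (23) also holds for a repulsive wall of finite thickness, of order $\lambda$ or less. The zero-energy wave function outside such a wall is linear in $z$. The static mode therefore again sees a Dirichlet boundary, displaced by much less than $1/u$, and at leading order only $C_0$ changes. If $\theta(k)$ is the phase shift relative to a hard wall, the density of states changes by $\theta'(k)/\pi$. This adds the $a$-independent constant $\frac2\pi\int_0^\infty\theta'(k)\ln(1-e^{-\beta k^2})\,dk$ to $\ln x_0$.

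Finally, we compare with earlier work on finite systems. For an ideal gas in a cube the leading shift is $0.3515\,N_p^{-1/3}\ln N_p$ [6]. Equation (2) joins on to this at $uL\sim1$, where $x\sim N_p^{-1/3}$, and shows that the logarithm stops growing with $N_p$ beyond that point. Interactions in a Dirichlet box have recently been treated by canonical perturbation theory [14]. As the $y/\sqrt t$ term of (12) illustrates, perturbation theory near the transition is an expansion in $uL$, so it addresses the opposite regime. The simulations of Refs. [2,3] used periodic boundaries, which produce no area term, and their values of $c$ are unaffected.

The last error term of (2) falls only as $(uL)^{-0.49}$. Its coefficient depends on the shape of the container and on the criterion for the transition. We have not computed it, and it need not be small for present traps. That coefficient, and $b$ at $N=2$, could both be obtained by repeating the simulations of Ref. [2] with free boundaries.
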